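\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\cl}{\mathrm{cl}}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\supp}{supp}

\title[Sharp hypotheses for the thermostat normal operator]{Sharp Hypotheses for Guillarmou's Normal Operator\\ of a Thermostat Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mu\~noz-Thon and Richardson proved that Guillarmou's normal operator of an Anosov thermostat flow is elliptic pseudodifferential under three hypotheses: transitivity, absence of conjugate points, and transversality of the stable and unstable bundles to the vertical. We show that transitivity follows from transversality. When the stable and unstable ranks agree, the other two hypotheses hold if and only if the conclusion holds for all nearby thermostats. Neither can be dropped in any dimension $n\ge3$. In particular, Klingenberg's theorem fails for thermostats, and the X-ray transform of an Anosov thermostat can have an infinite dimensional kernel on smooth functions.
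\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\ge2$, with unit tangent bundle $\pi\colon SM\to M$. A \emph{thermostat flow} $\varphi_t\colon SM\to SM$ is the flow of an equation $D_t\dot\gamma=Y(\gamma,\dot\gamma)$, where the force $Y(x,v)$ is smooth and orthogonal to $v$. When $\varphi_t$ is Anosov, the construction of Guillarmou \cite{Gui17} gives an operator $\Pi\colon C^\infty(SM)\to\mathcal D'(SM)$ and a \emph{normal operator} $\Pi_0=\pi_*\Pi\pi^*$. The latter is used to study the X-ray transform
\[
 I_0f(\gamma)=\int_0^{T}f(\gamma(t))\,dt,\qquad f\in C^\infty(M),
\]
where $\gamma$ runs over the closed trajectories and $T$ is the period. For geodesic flows $\Pi_0$ is an elliptic pseudodifferential operator \cite{Gui17}. Tensorial versions of this fact underlie the local rigidity of the marked length spectrum \cite{GL19} and of the marked magnetic action \cite{BMTR26}.

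Mu\~noz-Thon and Richardson \cite[Theorem 1.1]{MTR25} extended the ellipticity of $\Pi_0$ to Anosov thermostat flows that are topologically transitive and satisfy the following two conditions (see Section \ref{sec:conj}):
\begin{itemize}
\item[(T)] the stable and unstable bundles $E_s,E_u$ are transverse to the vertical bundle;
\item[(C)] there are no conjugate points.
\end{itemize}
They deduced that $\ker I_0$ is finite dimensional. All three hypotheses follow from the Anosov property for geodesic flows, by Klingenberg's theorem (\cite{Kli74,Man87}; see \cite{AM26} for its history). The same is true for magnetic flows \cite{PP94} and for thermostats on surfaces \cite{Ghy84,DP07,ECMR25a}. Whether (T) and (C) are automatic in general is recorded as unknown in \cite[Section 2.5]{MTR25}.

In this paper we determine the role of each hypothesis. In Sections \ref{sec:normal} and \ref{sec:necessary} we remove transitivity and prove a converse.

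\begin{thm}\label{thm:main}
Consider an Anosov thermostat flow with force $Y$.
\begin{enumerate}[(a)]
\item If \textup{(T)} holds, then the flow is topologically transitive.
\item If \textup{(T)} and \textup{(C)} hold, then $\Pi_0\in\Psi^{-1}_{\cl}(M)$ is elliptic and $\ker I_0$ is finite dimensional.
\item Suppose $\dim E_s=\dim E_u$. Then \textup{(T)} and \textup{(C)} hold if and only if $\Pi_0\in\Psi^{-1}_{\cl}(M)$ for every force in some $C^\infty$ neighborhood of $Y$.
\end{enumerate}
\end{thm}

So, among flows with $\dim E_s=\dim E_u$, conditions (T) and (C) describe the largest open set on which the conclusion is true. One might still hope that this set contains every Anosov thermostat. In Section \ref{sec:examples} we show that it does not, in any dimension $n\ge3$. The examples are smoothly orbit equivalent to a hyperbolic geodesic flow. Hence they are Anosov and transitive, and they preserve a smooth volume.

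\begin{thm}\label{thm:kernel}
Every closed hyperbolic manifold of dimension $n\ge3$ carries a thermostat flow, smoothly orbit equivalent to the geodesic flow, such that:
\begin{enumerate}[(a)]
\item \textup{(T)} holds and \textup{(C)} fails;
\item $\Pi_0$ is not a pseudodifferential operator;
\item $I_0$ and $\Pi_0$ vanish on an infinite dimensional subspace of $C^\infty(M)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:tangent}
Every closed hyperbolic manifold of dimension $n\ge3$ carries a thermostat flow, smoothly orbit equivalent to the geodesic flow, for which \textup{(C)} holds, \textup{(T)} fails, and $\Pi_0$ is not a pseudodifferential operator.
\end{thm}

In both theorems the force can be supported over an arbitrarily small ball. Theorem \ref{thm:kernel} contrasts with the case of surfaces, where $I_0$ is injective for every Anosov thermostat \cite{DP07}. The reason for the difference is that an immersed curve in $\R^{n-1}$ can turn back when $n-1\ge2$, whereas an immersed curve in $\R$ is monotone.

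Let us comment on related work. It is known that conjugate points can cancel singularities of ray transforms \cite{MSU15,Zha22}; in Theorem \ref{thm:kernel} the cancellation is exact. Goncharov and Novikov \cite{GN17} found infinite dimensional kernels for weighted transforms along straight lines, with weights that for $n\ge3$ are continuous and almost everywhere smooth. Theorem \ref{thm:main}(c) is in the spirit of \cite{ECMR25b}, which studies the interior of the set of surface thermostats without conjugate points.

Several ideas are borrowed. Part (b) follows the wavefront argument of \cite{Gui17,MTR25}. Part (a) uses the boundary at infinity, as Ghys did for circle bundles \cite{Ghy84}; see also \cite[Section 4]{MP09}. The examples use a logarithmic cutoff, as in Gromov's local flexibility lemma \cite{BH22}, and a doubling procedure modeled on the switching components of discrete tomography \cite{Gar06}.

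Finally, we mention what is not proved here. Part (c) concerns a neighborhood of $Y$. We do not exclude that $\Pi_0$ is pseudodifferential for some exceptional flow violating (T) or (C), although Proposition \ref{prop:jac} gives an obstruction for individual flows. We also do not decide whether $\dim E_s=\dim E_u$ is automatic, or whether $I_0$ is injective under (T) and (C).

\section{Preliminaries}

\subsection{Thermostat flows, conjugate points and transversality}\label{sec:conj}
Put $m=n-1$. A vector field $F$ on $SM$ generates a thermostat flow exactly when $d\pi(F(x,v))=v$. We assume that the flow is Anosov, so $TSM=\R F\oplus E_s\oplus E_u$ with
\[
 \|d\varphi_t|_{E_s}\|+\|d\varphi_{-t}|_{E_u}\|\le Ce^{-\nu t},\qquad t\ge0,
\]
for some $\nu>0$. We refer to \cite{FH19} for standard facts on Anosov flows.

We regard $E_s$, $E_u$ and $\V=\ker d\pi$ as subbundles of $Q=TSM/\R F$, which has rank $2m$. Condition (T) means that $\V\cap E_s=\V\cap E_u=0$ in $Q$. It forces $\dim E_s=\dim E_u=m$. A pair $(z,T)\in SM\times(0,\infty)$ is \emph{conjugate} if $d\varphi_T\V(z)\cap\V(\varphi_Tz)\ne0$ in $Q$, and (C) means that there is no such pair. These are the forms of the two conditions used in the proof of \cite[Lemma 3.5]{MTR25}; see also Remark \ref{rmk:literal}.

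For $z=(x,v)$, let $J(z,T)$ be the absolute value of the Jacobian at $(v,T)$ of
\[
 \Exp_x\colon S_xM\times(0,\infty)\to M,\qquad \Exp_x(v,t)=\pi\varphi_t(x,v).
\]
Equivalently, $J$ is the absolute determinant of $d\varphi_T\colon\V(z)\to Q/\V$. It vanishes exactly at conjugate pairs, and $J(z,T)=T^m(1+O(T))$ as $T\to0$.

Suppose that $\dim E_s=m$ and $\V\cap E_u=0$. Then $\V(z)$ is the graph of a linear map $A(z)\colon E_s\to E_u$, which is invertible exactly when $\V\cap E_s=0$ at $z$. The pair $(z,T)$ is conjugate if and only if $A(z)-d\varphi_{-T}A(\varphi_Tz)d\varphi_T$ is singular. Therefore it is not conjugate if
\begin{equation}\label{eq:cone}
 C^2e^{-2\nu T}\,\|A(z)^{-1}\|\,\|A(\varphi_Tz)\|<1 .
\end{equation}
In particular, under (T) the times of conjugate pairs are bounded.

\subsection{Resolvents and the normal operator}
For $\operatorname{Re}s>0$ let $R_\pm(s)=\int_0^\infty e^{-st}\varphi_{\mp t}^*\,dt=(s\pm F)^{-1}$. By \cite{FS11,DZ16}, for any Anosov flow these operators $C^\infty(SM)\to\mathcal D'(SM)$ extend meromorphically to $\C$, with polar parts of finite rank. Near $s=0$ they are meromorphic with values in the bounded operators $H^k\to H^{-k}$, for some $k$.

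Since $\|R_\pm(s)u\|_{L^\infty}\le\|u\|_{L^\infty}/s$ for $s>0$, the pole at $0$ is simple:
\[
 R_\pm(s)=P_\pm/s+R_\pm^{\hol}(s),\qquad \|P_\pm u\|_{L^\infty}\le\|u\|_{L^\infty}.
\]
We set $\Pi=R_+^{\hol}(0)+R_-^{\hol}(0)$ and $\Pi_0=\pi_*\Pi\pi^*$. The definition in \cite{MTR25} differs by a smoothing operator of rank one. Expanding $R_\pm(s)(s\pm F)=1$ at $s=0$ gives $P_\pm F=0$ and
\begin{equation}\label{eq:PiF}
 \Pi F=P_--P_+ .
\end{equation}
The operator $P=\pi_*(P_++P_-)\pi^*$ has finite rank and is bounded from $C^0$ to $L^\infty$. So there is a finite positive measure $\rho$ on $M$ with
\begin{equation}\label{eq:rho}
 \|Pf\|_{L^\infty}\le\int_M|f|\,d\rho .
\end{equation}
If the flow preserves a smooth volume, it is ergodic. Then $P_+u=P_-u$ is the mean of $u$, and $\rho$ can be taken smooth.

Let $\Phi_t$ be the lift of $\varphi_t$ to $T^*SM$, and let $E^*_{s}$, $E^*_u$ be the annihilators of $\R F\oplus E_{s}$, $\R F\oplus E_u$. By \cite[Proposition 3.3]{DZ16}, which does not assume transitivity, $\WF'(P_+)\subset E_u^*\times E_s^*$ and
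\begin{equation}\label{eq:DZ}
 \WF'(R_+^{\hol}(0))\subset\{(\zeta,\zeta)\}\cup\{(\Phi_t\zeta,\zeta):t\ge0,\ \zeta(F)=0\}\cup(E_u^*\times E_s^*).
\end{equation}
We also use the smooth Liv\v sic theorem \cite{dlLMM86}: for a transitive Anosov flow, a smooth function with zero integral over every closed orbit equals $Fu$ with $u$ smooth.

\subsection{Changing the projection}\label{sec:proj}
All our perturbations keep the flow and change the map to $M$.

\begin{lemma}\label{lem:proj}
Let $p\colon SM\to M$ be smooth with $dp(F)\neq0$, and suppose that $\Psi_p=(p,dp(F)/|dp(F)|)\colon SM\to SM$ is a diffeomorphism. Then $(\Psi_p)_*F$ is a positive multiple of a thermostat generator $F_p$, and $\Psi_p$ maps $\ker dp$ to $\V$.
\end{lemma}

\begin{proof}
We have $\pi\circ\Psi_p=p$. Hence $d\pi((\Psi_p)_*F)$ is a positive multiple of $v$ at each point $(x,v)$.
\end{proof}

Thus (T) and (C) for $F_p$ can be tested on the flow of $F$, with $\ker dp$ in place of $\V$. If $p$ is $C^\infty$ close to $\pi$, the lemma applies and $F_p$ is $C^\infty$ close to $F$.

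We will use the following coordinates. Take a chart $(t,y)\in\R\times\R^m$ of $M$ with $dt(v)>0$. Near $(x,v)$ the trajectories are graphs $t\mapsto(t,y_t(w))$ with $w\in\R^{2m}$, and $(t,w)$ are coordinates on $SM$. In them $Q=\R^{2m}$, the flow acts trivially on $Q$, and $\V=\ker dy_t(w)$. To change $p$ we change the function $y_t(w)$.

\section{The Normal Operator under Transversality}\label{sec:normal}

\subsection{Transitivity}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Lift the flow to $S\widetilde M$ and put $\Gamma=\pi_1(M)$. By (T), $d\pi$ is an isomorphism on $\R F\oplus E_s$ and on $\R F\oplus E_u$, with uniformly bounded inverse. Weak stable and weak unstable leaves are complete, so each of them covers $\widetilde M$. Hence $\pi$ maps each of them onto $\widetilde M$ by a uniformly bi-Lipschitz diffeomorphism.

Let $L$ be a weak unstable leaf. The $1$-form on $L$ that equals $1$ on $F$ and vanishes on $E_u$ is closed and bounded. So it equals $d\tau$ for a Lipschitz function $\tau$. We have $\tau\circ\varphi_t=\tau+t$, and the level sets of $\tau$ are the strong unstable leaves in $L$. It follows that all trajectories are uniform quasi-geodesics:
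\[
 C^{-1}|t-t'|\le d(\pi\varphi_tz,\pi\varphi_{t'}z)\le|t-t'| .
\]

For $t\ge0$, the map $\varphi_{-t}$ multiplies areas in $L$ by at most $Ce^{-\nu t}$. Let $c$ be a loop in $L$, bounding a disc $D$. Then $c$ also bounds the disc formed by $\bigcup_{0\le t\le T}\varphi_{-t}c$ and $\varphi_{-T}D$. For large $T$ its area is at most $C'\operatorname{length}(c)$. So $\widetilde M$ satisfies a linear isoperimetric inequality, and $\Gamma$ is Gromov hyperbolic \cite{Gro87,Bri02}.

Let $\eta(z)\in\partial\Gamma$ be the forward endpoint of the trajectory of $z$. The map $\eta$ is equivariant and constant on weak stable leaves. It is continuous because the quasi-geodesics are uniform.

We claim that $\eta$ is injective on each strong unstable leaf $\{\tau=0\}\subset L$. Suppose $\eta(z)=\eta(z')$. Then there is $R$ such that every $\varphi_tz$, $t\ge0$, is joined to the orbit of $z'$ by a path in $L$ of length at most $R$. On this path $\tau\ge t-CR$. Sliding it along the flow to $\{\tau=0\}$ gives a path from $z$ to $z'$ of length $O(e^{-\nu t})$. Thus $z=z'$.

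In particular $\partial\Gamma$ is infinite, so $\Gamma$ acts minimally on it. Fix a fiber $S$ of $S\widetilde M$. Both $S$ and the strong unstable leaves are $m$-dimensional transversals to the weak stable foliation. By local holonomy, $\eta|_S$ is locally injective.

Let $\Lambda\subset SM$ be a minimal nonempty closed union of weak stable leaves. Let $\widetilde\Lambda$ be its lift and $K=\widetilde\Lambda\cap S$. Every weak stable leaf meets $S$, so $\eta(K)=\eta(\widetilde\Lambda)$. This set is compact and $\Gamma$-invariant, hence equal to $\partial\Gamma$. Write $K$ as a finite union of compact sets $K_i$ on which $\eta$ is injective. Choose a closed $m$-disc in $S$ on which $\eta$ is injective. By Baire's theorem it contains an open disc $D'$ with $\eta(D')\subset\eta(K_i)$ for some $i$. Then $(\eta|_{K_i})^{-1}\circ\eta$ is a continuous injection of $D'$ into $K$. By invariance of domain, $K$ has interior in $S$, and so $\Lambda$ has interior in $SM$.

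The boundary of $\Lambda$ is then a strictly smaller closed union of leaves, so it is empty. Hence $\Lambda=SM$. Smale's spectral decomposition provides a repeller, which is a closed union of weak stable leaves on which the flow is transitive. It must be all of $SM$.
\end{proof}

\subsection{Ellipticity}
For $\chi\in C_c^\infty(\R)$ put $N_\chi=\int\chi(t)\,\pi_*\varphi_t^*\pi^*\,dt$. We use two standard facts \cite[Section 8.2]{Hor}:
\begin{enumerate}[(i)]
\item $\WF'\big(\int\chi(t)\varphi_{-t}^*\,dt\big)\subset\{(\Phi_t\zeta,\zeta):t\in\supp\chi,\ \zeta(F)=0\}$;
\item the singularities of the kernel of $\pi_*B\pi^*$ come only from elements of $\WF'(B)$ whose two components both annihilate $\V$.
\end{enumerate}
If $t>0$ and $\zeta\neq0$ is a covector at $z$ such that $\zeta$ and $\Phi_t\zeta$ annihilate $\R F\oplus\V$, then $(z,t)$ is conjugate. So, when $0\notin\supp\chi$, the kernel of $N_\chi$ is smooth except at pairs of points of $M$ that are the two ends of a conjugate pair.

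\begin{prop}\label{prop:trunc}
Assume \textup{(T)}, and let $T_0>0$ be such that no pair $(z,T)$ with $T\ge T_0$ is conjugate. If $\chi=1$ on $[-T_0,T_0]$, then $\Pi_0-N_\chi$ is smoothing.
\end{prop}

\begin{proof}
Integration by parts gives
\[
 R_+(s)=\int_0^\infty\chi(t)e^{-st}\varphi^*_{-t}\,dt-R_+(s)\int_0^\infty\chi'(t)e^{-st}\varphi^*_{-t}\,dt .
\]
Take constant terms at $s=0$ and use $P_+\varphi_t^*=P_+$. For some constant $c$ we get
\[
 R_+^{\hol}(0)-\int_0^\infty\chi(t)\varphi^*_{-t}\,dt=-R_+^{\hol}(0)\int_0^\infty\chi'(t)\varphi^*_{-t}\,dt+cP_+ .
\]
By \eqref{eq:DZ}, fact (i) and the composition rule for wavefront sets, the right side has $\WF'$ contained in
\[
 \{(\Phi_t\zeta,\zeta):t\ge T_0,\ \zeta(F)=0\}\cup(E_u^*\times E_s^*).
\]
The first set does not contribute in (ii), by the choice of $T_0$. The second does not contribute either, since by (T) no nonzero covector in $E_s^*$ or $E_u^*$ annihilates $\V$. Reversing time gives the same result for $R_-$.
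\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
By (C) we may apply Proposition \ref{prop:trunc} with $\chi$ supported very close to $0$. In a chart, the substitution $\pi\varphi_t(x,v)=x+r\omega$, with $r\in\R$ and $\omega\in S_xM$, is smooth and invertible near $t=0$. It gives
\[
 N_\chi f(x)=\int_{S_xM}\int_\R a(x,r,\omega)f(x+r\omega)\,dr\,d\omega,
\]
with $a$ smooth and $a(x,0,\omega)=1$. By \cite[Lemma B.1]{DPSU07} (compare \cite[Lemma 3.6]{MTR25}), such an operator lies in $\Psi_{\cl}^{-1}$ and has principal symbol $2\pi\int_{S_xM}\delta(\xi\cdot\omega)\,d\omega>0$. This computation holds for any thermostat flow.

If $I_0f=0$, then $\pi^*f=Fu$ by part (a) and the Liv\v sic theorem. By \eqref{eq:PiF}, $\Pi_0f$ lies in the finite dimensional range of $\pi_*(P_--P_+)$. Since $\Pi_0$ is elliptic, $\ker I_0$ is finite dimensional.
\end{proof}

\section{Necessary Conditions}\label{sec:necessary}

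\subsection{A lower bound for the Jacobian}
Formally, the kernel of $\Pi_0$ is the sum of $1/J$ over all trajectories joining two points, minus a divergent term. The subtraction destroys positivity, so long trajectories could in principle cancel the singularities created by short ones. The next lemma limits this loss. It holds for every Anosov thermostat.

\begin{lemma}\label{lem:tail}
There are $C,N,\theta>0$ such that, for all $T\ge1$ and all smooth $f,h\ge0$ on $M$ with $\int h=1$,
\[
 \int_0^T\langle\pi_*\varphi_t^*\pi^*f,h\rangle\,dt\le2\langle\Pi_0f,h\rangle+CT\int f\,d\rho+Ce^{-\theta T}\|f\|_{C^N}\|h\|_{C^N}.
\]
\end{lemma}

\begin{proof}
Let $c(t)=\langle\pi_*(\varphi_t^*+\varphi_{-t}^*)\pi^*f,h\rangle\ge0$. For $\operatorname{Re}s>0$,
\[
 \int_0^\infty e^{-st}c(t)\,dt=\frac{\langle Pf,h\rangle}{s}+H(s),\qquad H(0)=\langle\Pi_0f,h\rangle .
\]
For some $\theta>0$ independent of $f$ and $h$, the function $H$ is holomorphic near the disc $|s|\le3\theta$, and is bounded there by $C\|f\|_{C^N}\|h\|_{C^N}$.

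Take the Taylor polynomial of degree $k-1$ of both sides at $s=\theta$, and evaluate it at $s=0$. Cauchy's estimate on $|s-\theta|\le2\theta$ gives
\[
 \int_0^\infty\chi_k(t)c(t)\,dt=\frac k\theta\langle Pf,h\rangle+H(0)+O\big(2^{-k}\|f\|_{C^N}\|h\|_{C^N}\big),
\]
where $\chi_k(t)=e^{-\theta t}\sum_{j<k}(\theta t)^j/j!\ge0$. Markov's inequality for the Poisson distribution gives $\chi_k(t)\ge1-\theta t/k$. Take $k=\lceil2\theta T\rceil$, so that $\chi_k\ge1/2$ on $[0,T]$, and use \eqref{eq:rho}.
\end{proof}

\begin{prop}\label{prop:jac}
Suppose that the kernel of $\Pi_0$ is a locally bounded function off the diagonal. For all $\delta,K>0$ there is $c>0$ with the following property. If $x_0=\pi z$ and $x_1=\pi\varphi_Tz$ satisfy $d(x_0,x_1)\ge\delta$ and $\rho(B(x_1,r))\le Kr^n$ for all $r>0$, then
\[
 J(z,T)\ge\frac{c}{1+T}.
\]
\end{prop}

\begin{proof}
Constants below depend only on the flow, $\delta$ and $K$. Let $L=e^{C_0(1+T)}$ bound the first and second derivatives of $(x,v,t)\mapsto\Exp_x(v,t)$ for $t\le T+1$, in a fixed finite atlas. Write $z=(x_0,v_0)$, and let $\sigma_1,\dots,\sigma_n\le L$ be the singular values of $d\Exp_{x_0}$ at $(v_0,T)$.

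Given $R\ge1$, put $r=c_1/(LR^2)$, where $c_1$ is a small constant. Let $\mathcal B$ be the box centered at $(v_0,T)$ with sides $c_1r\min(\sigma_i^{-1},R)$ along the singular directions. On $\mathcal B$, the linear term in the Taylor expansion of $\Exp_{x_0}$ is $O(c_1r)$, and the remainder is $O(L(c_1rR)^2)=O(c_1r)$. Hence $\Exp_x(\mathcal B)\subset B(x_1,r)$ whenever $d(x,x_0)\le c_1r/L$.

Take $0\le f\le1$, equal to $1$ on $B(x_1,r)$ and supported in $B(x_1,2r)$. Take $h\ge0$ of integral $1$, supported in $B(x_0,c_1r/L)$. They can be chosen with $\|f\|_{C^N}\|h\|_{C^N}\le C(L/r)^{2N+n}$. By our hypotheses, $\langle\Pi_0f,h\rangle$ and $\int f\,d\rho$ are $O(r^n)$.

Apply Lemma \ref{lem:tail} with time $C_1(1+T+\log R)$, where $C_1$ is so large that the last term is $O(r^n)$. The left side is at least a constant times the volume of $\mathcal B$. Dividing by $r^n$, we obtain
\[
 \prod_{i=1}^n\min(\sigma_i^{-1},R)\le C(1+T+\log R).
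\]
Each factor is at least $1/L$. Choose $R=e^{C_2(1+T)}$, with $C_2$ so large that $RL^{1-n}$ exceeds the right side. Then no factor equals $R$, and the product is $1/J(z,T)$.
\end{proof}

The condition on $\rho$ holds at almost every $x_1$, for some $K$, by Lebesgue's differentiation theorem. If the flow preserves a smooth volume, it holds at every $x_1$ with a single $K$.

\subsection{The converse}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
The Anosov splitting depends continuously on the force, with locally uniform constants. So (T) is an open condition. Near a flow satisfying (T), conjugate pairs with large $T$ are uniformly excluded by \eqref{eq:cone}. Those with small $T$ are excluded by $J=T^m(1+O(T))$. By compactness, (T) and (C) together form an open condition, and part (b) gives one implication.

Conversely, let $\mathcal U$ be an open neighborhood of $Y$, consisting of Anosov thermostats, on which $\Pi_0\in\Psi_{\cl}^{-1}$. Near a point $z=(0,0)$, in the coordinates of Section \ref{sec:proj}, we can add to $y_t(w)$ a term
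\begin{equation}\label{eq:pert}
 \psi(t,w)\big(c+L_0w+tL_1w\big).
\end{equation}
Here $\psi$ is a fixed cutoff equal to $1$ near $z$, $c$ is a small vector, and $L_0,L_1$ are small matrices. By Lemma \ref{lem:proj} the resulting thermostat is still in $\mathcal U$.

\emph{Step 1. No thermostat in $\mathcal U$ has a conjugate pair $(z,T)$ with $z'=\varphi_Tz\ne z$.} Suppose one does. Put $D(t)=dy_t(0)|_{d\varphi_{-T}\V(z')}$, so that $\det D(0)=0$. We apply \eqref{eq:pert} with $z'\notin\supp\psi$. Choose $L_0$ so that $D(0)$ has corank one, then $L_1$ so that $\det D$ has a simple zero at $t=0$, and finally $c$ so that $p(z)\ne\pi z'$.

By the implicit function theorem, every point near $z'$ is now conjugate to a point near $z$ on its backward orbit. So every $x_1$ near $\pi z'$ is the end of a conjugate pair with $x_0\neq x_1$. Choosing $x_1$ where the condition on $\rho$ holds, we contradict Proposition \ref{prop:jac}.

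\emph{Step 2. Condition \textup{(T)} holds.} Suppose that $\V(z)\cap E_s(z)\ne0$. Choose $T_j\to\infty$ with $\varphi_{T_j}z\to z'\ne z$. Since $\dim E_u=m$, a perturbation \eqref{eq:pert} near $z'$ makes $\V(z')$ complementary to $E_u(z')$. Then the planes $d\varphi_{-T_j}\V(\varphi_{T_j}z)$ converge to $E_s(z)$. For large $j$, an arbitrarily small perturbation near $z$ makes $\V(z)$ meet the $j$th plane nontrivially. This contradicts Step 1. The case of $E_u$ is symmetric.

\emph{Step 3. Condition \textup{(C)} holds.} By \eqref{eq:cone} there is $T_0$ as in Proposition \ref{prop:trunc}. Take cutoffs $0\le\chi_0\le\chi_1$, where $\chi_1=1$ on $[-T_0,T_0]$, and $\chi_0$ equals $1$ near $0$ and has very small support. Up to a smoothing operator, $N_{\chi_1-\chi_0}$ equals $\Pi_0-N_{\chi_0}$. So it lies in $\Psi^{-1}_{\cl}$.

By Step 1, its kernel is smooth near $(x,x)$ unless $x$ lies on one of the countably many closed trajectories. Thus the homogeneous terms of its symbol vanish over a dense set of points $x$, hence everywhere. So it is smoothing, and $N_{\chi_1-\chi_0}f(x)\le C\|f\|_{L^1}$ for all $x$ and all $f\ge0$.

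If $((x,v),T)$ were conjugate, then $\chi_1-\chi_0=1$ near $T$. Moreover, $\Exp_x$ would map a box around $(v,T)$ with sides comparable to $r^{1/2},r,\dots,r$ into a ball of radius $r$. This gives $r^{n-1/2}\le Cr^n$ for all small $r$, which is false.
\end{proof}

\section{Counterexamples in Higher Dimensions}\label{sec:examples}

From now on $m\ge2$ and $M$ is hyperbolic. We use the Klein model $\mathbb B\subset\R^n$ of its universal cover, in which geodesics are straight lines. A line $y=a+tb$ in $\R^n=\R\times\R^m$ is labeled by $w=(a,b)\in\R^{2m}$.

\subsection{Slow interpolation}
Let $B_\lambda(t)$ be a real $m\times m$ matrix depending smoothly on $(\lambda,t)\in[0,1]\times\R$. Assume that $B'_\lambda(t)=\partial_tB_\lambda(t)$ is invertible, and that $B_\lambda(t)=tI$ when $\lambda=1$ or $|t|$ is large. Let $\lambda\colon\R^{2m}\to[0,1]$ be smooth, equal to $1$ outside a compact set, with $|w|\,|d\lambda(w)|\le\kappa$. We replace the lines by the curves
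\begin{equation}\label{eq:y}
 y_t(w)=a+B_{\lambda(w)}(t)\,b .
\end{equation}

\begin{lemma}\label{lem:slow}
Let $\mathcal K$ be a compact set of triples $(\lambda,t,t')$ on which the divided difference $\Delta=(B_\lambda(t)-B_\lambda(t'))/(t-t')$, extended by $B'_\lambda(t)$ for $t=t'$, is invertible. If $\kappa$ is small, depending only on $B$ and $\mathcal K$, then:
\begin{enumerate}[(i)]
\item for each $t$, the maps $w\mapsto(y_t(w),b)$ and $w\mapsto(y_t(w),\partial_ty_t(w))$ are diffeomorphisms of $\R^{2m}$;
\item if $(\lambda(w),t,t')\in\mathcal K$ and $t\ne t'$, then $dy_t(w)$ is invertible on $\ker dy_{t'}(w)$, with inverse of norm at most $C/|t-t'|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:dy}
 dy_t(w)(\dot a,\dot b)=\dot a+B_\lambda(t)\dot b+d\lambda(\dot a,\dot b)\,(\partial_\lambda B_\lambda(t))\,b .
\end{equation}
The last term and its $t$-derivative have norm $O(\kappa)$. So, up to $O(\kappa)$, the differentials of the two maps in (i) and of $\big(y_{t'},(y_t-y_{t'})/(t-t')\big)$ are
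\[
 \begin{pmatrix}I&B_\lambda(t)\\0&I\end{pmatrix},\qquad
 \begin{pmatrix}I&B_\lambda(t)\\0&B'_\lambda(t)\end{pmatrix},\qquad
 \begin{pmatrix}I&B_\lambda(t')\\0&\Delta\end{pmatrix}.
\]
These are uniformly invertible, which gives (ii). The maps in (i) are local diffeomorphisms that agree with linear isomorphisms outside a compact set. Hence they are coverings of $\R^{2m}$, and so diffeomorphisms.
\end{proof}

\subsection{An infinite dimensional kernel}
We begin with a Euclidean construction. Let $(x,v)\mapsto(G_v(x),v)$ be a compactly supported diffeomorphism of $\R^n\times S^{n-1}$. Its \emph{direction field} $W(x,v)$ is the unit vector at $x$ in the direction of the push-forward of the constant field $v$ by $G_v$.

\begin{prop}\label{prop:ghost}
For $n\ge3$ there are such a diffeomorphism $G$, finitely many disjoint balls $B(x_i,r)$, and signs $c_i=\pm1$ with the following properties.
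\begin{enumerate}[(i)]
\item For every $x$, $W(x,\cdot)$ is a diffeomorphism of $S^{n-1}$.
\item $W(x,v)=v$ for $x\in B(x_i,r)$.
\item For every $H\in C_c^\infty(B(0,r)\times S^{n-1})$, every $v\in S^{n-1}$ and every line $\ell$ parallel to $v$,
\[
 \mathcal I_v(\ell):=\int_{G_v(\ell)}\sum_ic_iH(x-x_i,v)\,ds(x)=0 .
\]
\item There are $i\neq j$ and a nonempty open set of $v$ for which the curve $G_v(\ell)$ through $x_i$ later passes through $x_j$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that we have data satisfying (i) and (ii), and satisfying (iii) for $v$ in a set $\mathcal C$. Initially we take $G=\mathrm{id}$, a single ball, and $\mathcal C=\emptyset$. Given a unit vector $e$, we construct new data for which $\mathcal C$ is enlarged by the cap $\{v\cdot e\ge n^{-1/2}\}$. This suffices, because the $2n$ caps around $\pm e_1,\dots,\pm e_n$ cover the sphere.

Use orthonormal coordinates $x=(t,y)$ with $t=x\cdot e$. Let $B(0,R)$ contain all the balls and the supports of all the $G_v$, and let $L=3R$. We will place a second copy of the data in $B(Le,R)$, and make the curves with $v$ in the cap cross both copies in the same way.

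First we find a smooth matrix function $Z$, compactly supported in $(R,L-R)$, with
\begin{equation}\label{eq:Z}
 \int(e^{Z(t)}-I)\,dt=-L\,I .
\end{equation}
On a short interval choose a compactly supported function $\vartheta$, odd about the midpoint and equal to $\pm\pi$ on two subintervals. Let $u\ge0$ be even and supported in those subintervals. Then $\int(e^{u+i\vartheta}-1)\,dt$ is real. It exceeds $-L/2$ for $u=0$ and tends to $-\infty$ when a nonzero $u$ is scaled up. So it equals $-L/2$ for some $u$.

Now take $m$ disjoint short intervals in $(R,L-R)$. On the $j$th, let $Z$ act as $u+i\vartheta$ on the plane of the coordinates $j$ and $j+1$ (mod $m$), identified with $\C$, and as zero on the other coordinates. Each coordinate is used twice, so \eqref{eq:Z} holds. This is where $m\ge2$ is needed.

Put $E(\lambda)=\int(e^{(1-\lambda)Z}-I)\,dt$. Choose $\beta\in C_c^\infty((L+R,\infty))$ with $\int\beta=1$ and $|\beta(t)|\,\|E(\lambda)\|<1$ for all $t,\lambda$. Define
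\[
 B_\lambda(0)=0,\qquad B'_\lambda(t)=e^{(1-\lambda)Z(t)}-\beta(t)E(\lambda).
\]
This family satisfies the assumptions of Lemma \ref{lem:slow}. Moreover,
\begin{equation}\label{eq:slabs}
 B_\lambda(t)=tI\ \text{ for }|t|\le R,\qquad B_\lambda(t)=tI+E(\lambda)\ \text{ for }|t-L|\le R .
\end{equation}
Take $\lambda(w)=\psi(\kappa\log(|w|/R'))$, where $\psi=0$ on $(-\infty,0]$, $\psi=1$ on $[2,\infty)$, and $0\le\psi'\le1$. The radius $R'$ is chosen below.

For $v=(1,b)/\sqrt{1+|b|^2}$ define $S_v(t,a+tb)=(t,y_t(a,b))$ using \eqref{eq:y}. For $v\cdot e\le0$ let $S_v=\mathrm{id}$. By Lemma \ref{lem:slow}(i), $S$ is a compactly supported diffeomorphism. By the same lemma, at each point $(t,y)$ the slope $\partial_ty_t$ depends on $b$ through a compactly supported diffeomorphism of $\R^m$. So the direction field of $S$ satisfies (i). By \eqref{eq:slabs}, it equals $v$ on $B(0,R)$ and on $B(Le,R)$.

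Let $G^L_v(x)=G_v(x-Le)+Le$. The new data are
\[
 \widetilde G_v=G_v\circ G_v^L\circ S_v,
\]
with centers $x_i$ and $x_i+Le$, and signs $c_i$ and $-c_i$ respectively. The new direction field is $W(x,v)$ on $B(0,R)$, is $W(x-Le,v)$ on $B(Le,R)$, and is that of $S$ elsewhere. So (i) and (ii) hold.

The curve $S_v(\ell)$ agrees with a line $\ell_1$ in the first of these two balls, and with a line $\ell_2+Le$ in the second. Both lines are parallel to $v$. The new integral in (iii) is therefore
\[
 \mathcal I_v(\ell_1)-\mathcal I_v(\ell_2).
\]
For $v\in\mathcal C$ both terms vanish. For $v$ in the cap we have $|b|\le\sqrt m$, and \eqref{eq:slabs} gives
\[
 \ell_1=\{y=a+tb\},\qquad \ell_2=\{y=a+(LI+E(\lambda(w)))b+tb\}.
\]
If one of these lines meets $B(0,R)$, then $|w|$ is bounded by a constant that does not depend on the function $\lambda$. Take $R'$ to be this constant. Then either both lines miss $B(0,R)$, or $\lambda(w)=0$ and $\ell_1=\ell_2$ by \eqref{eq:Z}. In both cases the integral vanishes.

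This also shows that, for $v$ in the cap, the new curve through $x_i$ passes through $x_i+Le$. So (iv) holds after the last step.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
Identify $S\mathbb B$ with $\mathbb B\times S^{n-1}$ by taking directions. Let $G^\eps_v(x)=\eps G_v(x/\eps)$. For small $\eps$ it is supported in a small Euclidean ball $U$ around $0$ that embeds in $M$.

Let $\iota_i$ be an orientation preserving hyperbolic isometry with $\iota_i(0)=\eps x_i$. An orientation preserving germ of diffeomorphism fixing a point extends to a diffeomorphism supported in any given neighborhood of that point. So there are $r'\in(0,\eps r)$ and a diffeomorphism $\Theta$, compactly supported in $U$, such that
\[
 \Theta(\eps x_i+u)=\iota_i(u)\qquad\text{for }|u|<r'.
\]
Define $p(x,v)=\Theta(G_v^\eps(x))$ over $U$, and $p=\pi$ elsewhere. For the geodesic flow, the map $\Psi_p$ is the composition of $(x,v)\mapsto(G^\eps_v(x),v)$, of $(x,v)\mapsto(x,W(x/\eps,v))$, and of the lift of $\Theta$. By Proposition \ref{prop:ghost}(i) it is a diffeomorphism. Lemma \ref{lem:proj} gives a thermostat flow that is smoothly orbit equivalent to the geodesic flow.

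The fibers of $p$ over $U$ are the spheres $\{(\eps G_v^{-1}(x),v):v\in S^{n-1}\}$. Their tangent spaces make an angle $O(\eps)$ with $\V$. So (T) holds for small $\eps$.

By Proposition \ref{prop:ghost}(ii) and (iv), an open set of trajectories from $\eps x_i$ refocuses at $\eps x_j\neq\eps x_i$. So (C) fails. Since $\rho$ is smooth, Proposition \ref{prop:jac} shows that the kernel of $\Pi_0$ is not locally bounded off the diagonal. This proves (a) and (b).

For $h\in C_c^\infty(B(0,r'))$ let $f=\sum_ic_i\,h\circ\iota_i^{-1}$. These functions form an infinite dimensional space. Each passage of a trajectory through $U$ follows a curve $\Theta(G_v^\eps(\ell))$ with $\ell$ parallel to $v$. Inside $\iota_i(B(0,r'))$, this curve is the image under $\iota_i$ of segments with direction $v$.

The integral of $f$ over the passage, with respect to hyperbolic arclength, is therefore the rescaled integral of Proposition \ref{prop:ghost}(iii) with $H(u,v)=h(u)|v|_{g(u)}$. It vanishes, so $I_0f=0$. By the Liv\v sic theorem $\pi^*f$ is a smooth coboundary. Since $P_+=P_-$, identity \eqref{eq:PiF} gives $\Pi_0f=0$.
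\end{proof}

\subsection{Failure of transversality without conjugate points}

\begin{proof}[Proof of Theorem \ref{thm:tangent}]
Here $\varphi_t$ denotes the geodesic flow, for which $\nu=1$. Choose the model $\mathbb B=\{t^2+|y|^2<1\}$ so that the axis $y=0$, oriented by increasing $t$, projects to a nonclosed geodesic that is forward asymptotic to a closed one.

Use the coordinates $(t,w)$ of Section \ref{sec:proj} and put $V_\tau=\{\dot a+\tau\dot b=0\}\subset Q$. Suppose that the line $w$ meets $\partial\mathbb B$ at $t=t_\pm(w)$, with $t_-<t_+$. The weak leaves consist of the lines through a fixed boundary point. Hence
\[
 \V(t,w)=V_t,\qquad E_s=V_{t_+(w)},\qquad E_u=V_{t_-(w)} .
\]

\emph{Step 1. The construction.} Fix a small $\delta>0$. There is a smooth family of immersed curves $\beta_\lambda\colon\R\to\C$, $\lambda\in[0,1]$, such that:
\begin{itemize}
\item $\beta_\lambda(t)=t$ if $\lambda=1$ or $|t|\ge\delta$;
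\item $\beta_\lambda$ is injective, with the single exception $\beta_0(0)=\beta_0(1)=1$;
\item $\beta_\lambda(t)=1-t+i(\lambda+t^2)$ near $(\lambda,t)=(0,0)$.
\end{itemize}
To get $\beta_0$, push a finger from $(-\delta,\delta)$ into the upper half plane. Bend it to the right until its lower edge touches the real axis at $1$ along the given parabola. For small $\lambda$, lift the point of contact by adding $i\lambda$ times a bump function. Then retract the finger through embedded curves.

Write $\R^m=\C^k\oplus\R^{m-2k}$ with $k=\lfloor m/2\rfloor\ge1$, and let $B_\lambda(t)=\beta_\lambda(t)\oplus t$. Let $\mathcal N$ be a small open neighborhood of $(\lambda,t,t')=(0,0,1)$, on which $t'\ge1/2$ and the formula for $\beta_\lambda(t)$ holds. Lemma \ref{lem:slow} applies to
\[
 \mathcal K=([0,1]\times[-\delta,\delta]\times[-1,1])\setminus\mathcal N .
\]

Choose a smooth concave nondecreasing $\Lambda\colon[0,\infty)\to[0,1]$ with $\Lambda(0)=0$, $\Lambda=1$ on $[1,\infty)$, and $u\Lambda'(u)$ uniformly small. For example, truncate a small multiple of $\log(1+u)$ concavely at height $1$ and rescale $u$. By concavity, $u\Lambda'(u)\le\Lambda(u)$, and $\Lambda(u)\ge u$ on $[0,1]$. Put
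\[
 q=|a+b|^2+|b|^2,\qquad\lambda(w)=\Lambda(q/\eps^2),\qquad\mathcal S=\{|t|\le\delta,\ q\le\eps^2\}.
\]
Then $|w|\,|d\lambda|$ is small, uniformly in $\eps$. No constant below depends on $\eps$.

For small $\eps$ the set $\mathcal S$ embeds in $SM$. Define $p=(t,y_t(w))$ on $\mathcal S$ by \eqref{eq:y}, and $p=\pi$ elsewhere. By Lemmas \ref{lem:slow}(i) and \ref{lem:proj} we obtain a thermostat flow that is smoothly orbit equivalent to $\varphi_t$. Write $\V'=\ker dp$.

\emph{Step 2. Estimates along one line.} Let $(t,w)\in\mathcal S$ and $t'\in[-1,1]\setminus\{t\}$. Let $D$ be the restriction of $dy_t(w)$ to $\ker dy_{t'}(w)$. We claim that $D$ is invertible unless $(w,t,t')=(0,0,1)$.

Outside $\mathcal N$ this is Lemma \ref{lem:slow}(ii). In $\mathcal N$ we have $\ker dy_{t'}=V_{t'}$, which we parametrize by $\dot b$. On this plane
\[
 d\lambda=\mu\,\langle b+(1-t')(a+b),\dot b\rangle,\qquad\mu=2\eps^{-2}\Lambda'(q/\eps^2)\ge0,\qquad\mu q\le2\lambda .
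\]
By \eqref{eq:dy}, $D$ is bounded, preserves $\C^k$, and acts as $t-t'$ on the quotient $\R^m/\C^k$. For $\xi\in\C^k$, using the real inner product and $2|b|\,|a+b|\le q$, we find
\begin{align*}
 \langle D\xi,i\xi\rangle&=(\lambda+t^2)|\xi|^2+\mu\langle b,\xi\rangle^2+\mu(1-t')\langle b,\xi\rangle\langle a+b,\xi\rangle\\
 &\ge(\lambda/2+t^2)|\xi|^2 .
\end{align*}
So $\|D^{-1}\|\le C/(\lambda+t^2)$. If $\lambda=t=0$, then $w=0$ and $D$ acts on $\C^k$ as $1-t'$. This proves the claim.

Let $D_\pm$ be the maps $D$ for $t'=t_\pm(w)$. We have shown that $\|D_-^{-1}\|\le C$ and $\|D_+^{-1}\|\le C/\lambda$. So on $\mathcal S$ the plane $\V'$ is the graph of $A=-D_-^{-1}D_+\colon E_s\to E_u$, with
\begin{equation}\label{eq:A}
 \|A\|\le C,\qquad\|A^{-1}\|\le C/\lambda\le C\eps^2/q\quad\text{for }w\ne0 .
\end{equation}

\emph{Step 3. Condition \textup{(C)} holds.} Let $T>0$ and let $z$, $z'=\varphi_Tz$ be points of $S\mathbb B$. Whether they are conjugate depends only on $\V'(z)$ and $\V'(z')$.

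If neither lies in a $\pi_1(M)$-translate of $\mathcal S$, they are not conjugate, as for the geodesic flow. If exactly one does, or if both lie in the same translate, Step 2 applies. The exceptional value $t'=1$ does not occur, since it lies at infinity.

There remains the case where $z=(t,w)\in\mathcal S$ and $z'$ lies in another translate. By the choice of the axis, the ray $\{(t,0):t\ge-\delta\}$ stays at a positive distance from all nontrivial translates of the segment $\{(t,0):|t|\le\delta\}$. So, for small $\eps$, the distance from $z'$ to $\varphi_T(t,0)$ is at least some $c>0$.

The map $\varphi_T$ is $e^T$-Lipschitz, so $Ce^T\sqrt q\ge c$. In particular $w\ne0$. By \eqref{eq:A},
\[
 e^{-2T}\|A(z)^{-1}\|\,\|A(z')\|\le Cq\cdot\eps^2/q=C\eps^2 .
\]
For small $\eps$, \eqref{eq:cone} shows that the pair is not conjugate.

\emph{Step 4. Conclusion.} At $z_0=(0,0)$ we have $\V'=\{\dot a+B_0(0)\dot b=0\}$ and $E_s=V_1$. Their intersection has dimension $2k$, so (T) fails. It also follows that $d\varphi_T$ multiplies volumes in $\V'(z_0)$ by at most
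\[
 Ce^{-2kT}e^{(m-2k)T}\le Ce^{-T}.
\]
Thermostat time is comparable to geodesic time. Hence the Jacobian $J$ of the thermostat decays exponentially along the trajectory of $\Psi_p(z_0)$. This trajectory is at a fixed positive distance from its initial point at arbitrarily large times, and $\rho$ is smooth. By Proposition \ref{prop:jac}, the kernel of $\Pi_0$ is not locally bounded off the diagonal.
\end{proof}

\begin{rmk}\label{rmk:literal}
One obtains weaker forms of (T) and (C) by taking the intersections in $TSM$ instead of $Q$. The examples violate these as well. Indeed, the offending intersections in $Q$ have dimensions $m\ge2$ and $2k\ge2$, and passing to $TSM$ lowers the dimension by at most one.
\end{rmk}

\end{document}
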